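\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}

\title{The L\'evy--It\^o decomposition of an exchangeable array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a L\'evy--It\^o decomposition for every exchangeable array of c\`adl\`ag processes, with no Markov, Feller or finite-state assumption. Once latent processes are added, every square-integrable martingale of an $r$-dimensional array is a sum of stochastic integrals against noises indexed by the sets of at most $r$ vertices. If the entries are It\^o semimartingales, the array solves a triangular equation driven by independent Brownian motions and Poisson measures. In dimension one, every exchangeable It\^o system is a McKean--Vlasov system with common noise, and its characteristics are unique. These representations cannot in general be made strong.
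\end{abstract}
\maketitle

\section{Introduction}

For fixed $r=1,2,\ldots,$ let $\cE$ be the collection of subsets of $\N=\{1,2,\ldots\}$ with at most $r$ elements, including $\emptyset$. An \emph{array} is a family $\bX=(X^e,e\in\cE)$ of c\`adl\`ag processes with values in $\R^\N$, a space in which every Polish space embeds. Colorings and particle systems have $r=1$. Partitions, weighted graphs and distance matrices have $r=2$. Any structure with finitely many relations can be coded for some $r$ (Section~\ref{sec:notation}).

The \emph{filtration} of an array is the usual augmentation of the filtration generated by all its entries. We call $\bX$
\begin{itemize}
\item[(A)] \emph{exchangeable} if $(X^{\pi e},e\in\cE)$ has the law of $\bX$ for every finite permutation $\pi$ of $\N$, and
\item[(B)] an \emph{It\^o array} if each real coordinate is a semimartingale in this filtration, with characteristics that are absolutely continuous in time.
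\end{itemize}

Crane \cite{C14} showed that an exchangeable Feller process on $k$-colorings has two sources of randomness. Random stochastic matrices act on all particles at once, and independent flips act on one particle at a time. The Aldous--Hoover theorem \cite{A81,H79} builds a static exchangeable array from one independent variable for each $I\in\cE$. We prove that every exchangeable dynamics has a structure of this kind, with one noise for each $I\in\cE$. Assumption (A) alone gives the decomposition. Assumption (B) allows the noises to be Brownian and Poissonian.

\subsection{Latent processes}
For $S\subseteq\N$, write $Z^{[S]}=(Z^e,e\subseteq S)$ for the restriction of an array $\bZ$, and $\F^S$ for the filtration of this restriction. A filtration is \emph{immersed} in a larger one if its martingales remain martingales there.

A \emph{latent array} for $\bX$ is an exchangeable array $\bZ$, on a larger probability space, with two properties. First, $X^e$ consists of some of the coordinates of $Z^e$. Second, the filtration of $\bX$ and all the $\F^S$ are immersed in the filtration of $\bZ$. Thus $\bZ$ does not anticipate $\bX$, and each restriction of $\bZ$ evolves autonomously.

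\begin{thm}\label{thm:latent}
Every exchangeable array $\bX$ has a latent array $\bZ$ with the following properties.
\begin{itemize}
\item[(i)] If $\bX$ is an It\^o array, so is $\bZ$. If $\bX$ is Markov, so is every $Z^{[S]}$.
\item[(ii)] For $e\ne\emptyset$, the path $Z^e$ is conditionally independent of $(Z^J,J\not\supseteq e)$ given $(Z^J,J\subsetneq e)$. Its conditional law up to time $t$ depends on the latter paths only up to time $t$.
\end{itemize}
\end{thm}

In particular, every exchangeable Markov array is part of one that is consistent under subsampling.

\subsection{The general decomposition}
Let $Y^e_t$ consist of the time $t$ and the path of $Z^e$ stopped just before $t$. A family of Borel functions indexed by sets of vertices is \emph{symmetric} if relabeling the vertices in both its indices and its arguments leaves its values unchanged. For a point process $N$, we write $\tilde N$ for $N$ minus its compensator. With $h(x)=x\mathbf 1\{|x|\le1\}$ acting coordinatewise, we put
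\[
\int G\,d\hat N:=\int h(G)\,d\tilde N+\int\bigl(G-h(G)\bigr)\,dN .
\]
An \emph{extension} of a filtered probability space is always one in which the original filtration is immersed.

\begin{thm}\label{thm:general}
Every exchangeable array $\bX$ has a latent array $\bZ$ for which the following holds on an extension. For each $I\in\cE$, there are continuous square-integrable $\F^I$-martingales $M^I_1,M^I_2,\ldots$ and a point process $N^I$. The atoms of $N^I$ have the form $(t,z,(u_J)_{J\in\cE,J\supsetneq I})$, with $z\in\R^\N$ and $u_J\in[0,1]$.
\begin{itemize}
\item[(i)] The $M^I_m$ are pairwise strongly orthogonal. The compensator of $N^I$ is $\lambda^I(dt,dz)\prod_Jdu_J$, where $\lambda^I$ is $\F^I$-predictable.
\item[(ii)] The atom times of the $N^I$ partition the jump times of $\bZ$. There is a symmetric family $\gamma$ such that, at an atom of $N^I$,
\begin{equation}\label{eq:jump}
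\Delta Z^e_t=
\begin{cases}
\gamma_{I,e}\bigl(Y^{[e]}_t,z,(u_J)_{I\subsetneq J\subseteq e}\bigr),& e\supseteq I,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
\item[(iii)] For $S\subseteq\N$, every square-integrable $\F^S$-martingale $L$ is an $L^2$-convergent sum
\begin{equation}\label{eq:prp}
L=L_0+\sum_{I\subseteq S,\ |I|\le r}\Bigl(\sum_m\int H^I_m\,dM^I_m+\int G^I\,d\tilde N^I\Bigr).
\end{equation}
The integrands are $\F^S$-predictable, and $G^I$ uses only the marks $z$ and $u_J$ with $J\subseteq S$.
\end{itemize}
In particular, a coordinate $x$ of $X^e$ that is a semimartingale has the form
\begin{equation}\label{eq:LIgen}
x=x_0+B+\sum_{I\subseteq e}\Bigl(\sum_m\int H^I_m\,dM^I_m+\int\gamma^x_{I,e}\,d\hat N^I\Bigr),
\end{equation}
where $B$ is $\F^e$-predictable and of finite variation, and $\gamma^x$ is the corresponding coordinate of $\gamma$.
\end{thm}

Part (iii) applies to every square-integrable martingale of $\bX$, however many vertices it involves. It says that the list of noises is complete.

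\subsection{L\'evy--It\^o representation}
For $I\in\cE$, let $W^I$ be a sequence of standard Brownian motions. Let $N^I$ now be a Poisson measure with Lebesgue intensity and atoms $(t,(u_J)_{J\in\cE,J\supseteq I})$, where $u_I\in\R_+$ and the other marks lie in $[0,1]$. All these noises are independent of each other and of the initial state. Consider the system
\begin{equation}\label{eq:LI}
dZ^e_t=b_e(Y^{[e]}_t)\,dt+\sum_{I\subseteq e}\Bigl(\sigma_{I,e}(Y^{[e]}_t)\,dW^I_t+\int\gamma_{I,e}\bigl(Y^{[e]}_t,(u_J)_{I\subseteq J\subseteq e}\bigr)\,\hat N^I(dt,du)\Bigr).
\end{equation}
It is triangular: the equation for $e$ involves only the states and noises attached to subsets of $e$.

\begin{thm}\label{thm:LI}
Let $\bX$ be an exchangeable It\^o array. There are symmetric coefficients $b,\sigma,\gamma$ such that the latent array of Theorem~\ref{thm:latent} solves \eqref{eq:LI} on an extension. If $\bX$ is Markov, then $Y^e_t$ may be replaced by $(t,Z^e_{t-})$.
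\end{thm}

Conversely, relabeling a solution of \eqref{eq:LI} with symmetric coefficients gives another solution. So a solution that is unique in law and has an exchangeable initial state is an exchangeable It\^o array.

\subsection{Particle systems}
For $r=1$, no latent process is needed. Let $X^1,X^2,\ldots$ take values in $\R^d$. Let $Y^i_t$ consist of $t$ and the path of $X^i$ stopped just before $t$; if $\bX$ is Markov, take $Y^i_t=(t,X^i_{t-})$. Put $\mu_t=\lim_nn^{-1}\sum_{i\le n}\delta_{Y^i_t}$. The \emph{McKean--Vlasov system with common noise} is
\begin{equation}\label{eq:MV}
\begin{split}
dX^i_t={}&b(Y^i_t,\mu_t)\,dt+\sigma(Y^i_t,\mu_t)\,dW^i_t+\int\gamma(Y^i_t,\mu_t,u)\,\hat N^i(dt,du)\\
&+\sigma^0(Y^i_t,\mu_t)\,dW^\emptyset_t+\int\gamma^0(Y^i_t,\mu_t,u,v_i)\,\hat N^\emptyset(dt,du,dv).
\end{split}
\end{equation}
For a given $\mu$, its \emph{characteristics} are the drift $b$ and
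\begin{itemize}
\item the private covariance $a(y)=\sigma(y)\sigma(y)^{\top}$ and the common covariance $C(y,y')=\sigma^0(y)\sigma^0(y')^{\top}$;
\item the single-particle jump kernel $\kappa(y,\cdot)$, which is the image of $du$ under $\gamma(y,\cdot)$, with the mass at $0$ removed;
\item the measure $\Sigma$ on Markov kernels, which is the image of $du$ under $u\mapsto\Pi_u$. Here $\Pi_u(y,\cdot)$ is the law of $\gamma^0(y,u,v)$ for uniform $v$. Kernels that agree $\mu$-almost everywhere are identified, and the kernel $\delta_0$ is removed.
\end{itemize}

\begin{thm}\label{thm:MV}
Every exchangeable It\^o sequence in $\R^d$ solves a system \eqref{eq:MV} with Borel coefficients, on an extension. For $dt\otimes\Pp$-almost every value $\mu$ of $\mu_t$, the characteristics $(b,a,C,\kappa,\Sigma)$ are unique up to $\mu$-null sets, or $\mu\otimes\mu$-null sets in the case of $C$.
\end{thm}

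Let $m_t$ be the empirical distribution of $(X^i_t,i\in\N)$. We regard a function $f$ on $\R^d$ as a function of $y$ through the current position $x$, and write $\Pi_uf(y)=\int f(x+z)\Pi_u(y,dz)$. Let $\mathcal L_\mu$ be the L\'evy--Khintchine operator of one particle in \eqref{eq:MV}.

\begin{thm}\label{thm:proj}
In Theorem~\ref{thm:MV}, suppose that the drift and diffusion coefficient of $X^1$ are bounded, and so is the integral of $|z|^2\wedge1$ against its L\'evy kernel. Then for $f\in C^2_b(\R^d)$ and $t\ge0$, almost surely,
\[
m_t(f)=m_0(f)+\int_0^t\mu_s(\mathcal L_{\mu_s}f)\,ds+\int_0^t\mu_s(\nabla f\,\sigma^0)\,dW^\emptyset_s+\int_0^t\!\!\int\mu_s(\Pi_uf-f)\,d\tilde N^\emptyset .
\]
\end{thm}

\subsection{Discussion of the main theorems}
Equations \eqref{eq:LI} and \eqref{eq:MV} describe the limits of large symmetric systems, whatever the form of their interaction.

\begin{thm}\label{thm:limit}
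For each $n$, let $\bX^{(n)}$ be an array on the vertices $\{1,\ldots,n\}$ whose law is invariant under relabeling. Suppose that each real coordinate has the form $x_0+\int\beta\,dt+L$, where $L$ is a martingale, $|\beta|\le K$ and $d\langle L\rangle\le K\,dt$, with $K$ independent of $n$. If the initial values are tight, then $(\bX^{(n)})$ is tight in the product of the Skorokhod topologies. Every limit point is an exchangeable It\^o array, and so has the representation of Theorem~\ref{thm:LI}.
\end{thm}

Our solutions are weak: $\bX$ need not be a function of the noises. In discrete time one can do better, since Theorem~\ref{thm:latent}(ii) generates $Z^e_t$ recursively from independent uniform variables $U^J_s$, $J\subseteq e$, $s\le t$. In continuous time this fails, even for $r=1$ and even if arbitrary noises are allowed.

\begin{thm}\label{thm:nostrong}
There is an exchangeable sequence of Brownian motions, each a martingale in their joint filtration, with the following property. It has no version $X^i=\Phi(\omega_0,\omega_i)$ on a product $\Omega_0\times\Omega_1^\N$ of filtered probability spaces in which the $X^i$ are martingales of the product filtration.
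\end{thm}

\subsection{Earlier work}
L\'evy--It\^o descriptions are known for coalescent and fragmentation processes \cite{P99,Be04,B06}, cut-and-paste processes \cite{C14}, graph-valued Feller processes \cite{C17} and classes of combinatorial L\'evy processes \cite{C18}. Crane and Towsner \cite{CT} treat Feller processes on general combinatorial spaces. They decompose the jump measure when the space has disjoint amalgamation of all orders. In these works each entry takes finitely many values and each finite restriction is Markov.

Crane and Lalley \cite{CL} describe non-Feller Markov processes on $k$-colorings as mixtures of independent inhomogeneous chains. They point out that mean-field models belong to this class, and that jump rates need not exist. For two-dimensional Markov arrays, the possible patterns of jumps were found by Crane \cite{C16} and by \v Cern\'y and Klimovsky \cite{CK}; Lemma~\ref{lem:root} is the analogue in every dimension. An example in \cite{CK} shows that conditioning on the exchangeable $\sigma$-field does not make the restrictions Markov. Theorem~\ref{thm:latent} supplies the missing variables.

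For consistent diffusions on a manifold, under a regularity assumption on the generators, Le Jan and Raimond \cite{LR04} extract a common Gaussian vector field. Work on mean-field systems \cite{KX,HSS,LSZ} and on arrays of diffusions \cite{HOPST,FZ} starts from a given equation and studies its exchangeable solutions and limits. We go in the opposite direction, from exchangeability to the equation.

The proofs use several known devices: auxiliary indices \cite{A81,A85}, Kallenberg's contraction argument \cite{K05}, Gowers' box inequality \cite{G07}, the duality argument of Jacod and Yor \cite{JY}, and the passage from characteristics to stochastic equations \cite{EL,IW}. The process in Theorem~\ref{thm:nostrong} comes from the Tanaka flows of \cite{LR06}.

\subsection{Examples}
\begin{example}[Combinatorial Feller processes]
An exchangeable Feller process on colorings, partitions, graphs, orders or trees, with an exchangeable initial state, is an It\^o array. Indeed, its finite restrictions are autonomous finite Markov chains. So Theorem~\ref{thm:LI} applies with no amalgamation hypothesis. For a cut-and-paste process in which every color has positive frequency, $a=C=0$, and $(\Sigma,\kappa)$ is the pair $(\Sigma,\mathbf c)$ of \cite{C14}.
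\end{example}

\begin{example}[Hidden Brownian noise]
Give each vertex an independent Brownian motion $B^i$. At rate one, redraw the edge $\{i,j\}$ with success probability $p(B^i_t+B^j_t)$, where $p$ is continuous and strictly increasing. The entries only jump. Yet $B^i$ can be read from the history of the edges at $i$, and it is a martingale of the graph process. The continuous terms in \eqref{eq:prp} are therefore needed even for $\{0,1\}$-valued arrays.
\end{example}

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:latent} proves Theorem~\ref{thm:latent}. Sections~\ref{sec:jumps} and~\ref{sec:mart} prove Theorem~\ref{thm:general}. Section~\ref{sec:ito} proves Theorems~\ref{thm:LI} and~\ref{thm:limit}. Section~\ref{sec:particles} treats particle systems, and Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}
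All $\sigma$-fields are completed. A square-integrable martingale is identified with its terminal value in $L^2$, and $P_H$ is the orthogonal projection onto $H$. For each Polish space we fix a Borel map $q$ such that $q(\mu,U)$ has law $\mu$ when $U$ is uniform on $[0,1]$.

To \emph{label} an array is to append to each $X^{\{i\}}$ a constant coordinate $V_i$, where the $V_i$ are uniform and independent of each other and of $\bX$. Labeling preserves (A), (B) and the Markov property, and the old filtration is immersed in the new one. The labels order every finite set in a way that commutes with relabeling. An array indexed by ordered tuples thus reduces to our setting: let $X^e$ list the entries with vertex set $e$ in the order given by the labels.

\subsection{Stochastic calculus}
We use the general theory as in \cite{JS,Pr}. A semimartingale of an immersed filtration has the same characteristics and the same continuous martingale part in the larger filtration. Compensators of point processes are also unchanged. In the filtration of a c\`adl\`ag process, a predictable process is, for $t>0$ and up to indistinguishability, a Borel function of $t$ and of the path stopped just before $t$.

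The next two lemmas are classical in finite dimensions.

\begin{lemma}\label{lem:BM}
Let $L_1,L_2,\ldots$ be continuous local martingales, null at $0$. Suppose that $d\langle L_j,L_k\rangle=\langle s_j,s_k\rangle\,dt$ for predictable $\ell^2$-valued processes $s_j$. On an extension there is a sequence $W$ of independent Brownian motions with $L_j=\int\langle s_j,dW\rangle$ for all $j$.
\end{lemma}

\begin{proof}
Apply the Gram--Schmidt procedure to $(s_j)$. It gives orthogonal vectors $o_j$ of norm $0$ or $1$, each a predictable linear combination of $s_1,\ldots,s_j$. Integrate the same combination of $dL_1,\ldots,dL_j$ to obtain $B_j$. Then $d\langle B_j,B_k\rangle=\langle o_j,o_k\rangle\,dt$.

Let $O$ be the projection onto the closed span of the $o_j$, and let $W'$ be an independent sequence of Brownian motions. Put $dW=\sum_jo_j\,dB_j+(1-O)\,dW'$. By L\'evy's theorem, $W$ is a sequence of independent Brownian motions. The difference $L_j-\int\langle s_j,dW\rangle$ has zero bracket.
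\end{proof}

\begin{lemma}\label{lem:mark}
Let $Z$ be an adapted c\`adl\`ag process with countably many real coordinates. Let $\rho(dt,dw)$ be a predictable random measure with a Polish mark space. Suppose that the compensator $\nu$ of the jump measure of $Z$ is the image of $\mathbf 1\{\Gamma\ne0\}\rho$ under a predictable map $\Gamma(t,w)$.

On an extension there is a point process $N$ with compensator $\mathbf 1\{\Gamma\ne0\}\rho$, whose atom times are the jump times of $Z$, and such that $\Delta Z_t=\Gamma(t,w)$ at each atom. If $\rho=dt\otimes m$ for a fixed $\sigma$-finite measure $m$, then $N$ can be taken to be the restriction to $\{\Gamma\ne0\}$ of a Poisson measure with intensity $\rho$.
\end{lemma}

\begin{proof}
Disintegrate $\Pp\otimes\mathbf 1\{\Gamma\ne0\}\rho$ over the $\sigma$-field generated by the predictable sets and $\Gamma$, on which it is $\sigma$-finite. We obtain a predictable probability kernel $R(t,x;dw)$, carried by $\{w:\Gamma(t,w)=x\}$. The predictable measures $\nu R$ and $\mathbf 1\{\Gamma\ne0\}\rho$ give the same mean to every nonnegative predictable function, so they coincide.

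Exhaust the jumps by stopping times $T_k$ with disjoint graphs. At $T_k$, draw a mark from $R(T_k,\Delta Z_{T_k};\cdot)$, using a new independent uniform variable that is revealed at that time. This defines an extension. For nonnegative predictable $G$,
\[
\E\int G\,dN=\E\sum_k(RG)(T_k,\Delta Z_{T_k})=\E\int RG\,d\nu=\E\int_{\{\Gamma\neq0\}} G\,d\rho .
\]
For the last assertion, add the atoms in $\{\Gamma=0\}$ of an independent Poisson measure with intensity $\rho$. The result has compensator $\rho$, so it is Poisson.
\end{proof}

Brownian motions and a Poisson measure of one filtration are independent of each other and of the initial $\sigma$-field \cite[Theorem II.6.3]{IW}. So the two lemmas can be applied in succession.

\subsection{Auxiliary vertices}
Let $\A=\{0,-1,-2,\ldots\}$. Extend $\bX$ to an exchangeable family $(X^a,\ a\subset\Z,\ |a|\le r)$, and work on its canonical space. For $V\subseteq\Z$, let $\G_t(V)$ be generated by the $X^a_s$ with $a\subseteq V$ and $s\le t$, and put $\F_t(V)=\G_{t+}(V)$. We write $\G=\G(\Z)$ and $\F=\F(\Z)$. For $S\subseteq\N$, we write $\G^S=\G(S\cup\A)$ and $\F^S=\F(S\cup\A)$.

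For an injection $\tau:\Z\to\Z$, the substitution of $X^{\tau a}$ for $X^a$ preserves the law. It therefore defines a multiplicative isometry $\Theta$ of $L^2$.

\begin{lemma}\label{lem:contract}
Let $H$ be a closed subspace of $L^2$ with $\Theta H\subseteq H$. If $\Theta\xi=\xi$, then $P_H\xi\in\Theta H$.
\end{lemma}

\begin{proof}
We have $P_{\Theta H}\xi=P_{\Theta H}\Theta\xi=\Theta P_H\xi$. So the projections of $\xi$ onto the nested spaces $\Theta H\subseteq H$ have the same norm, and are equal.
\end{proof}

For finite $e\subset\N$, an \emph{$e$-contraction} is a bijection $\tau:\Z\to e\cup\A$ that fixes $e$ pointwise. It can be chosen to fix any given finite subset of $e\cup\A$. It satisfies
\begin{equation}\label{eq:contract}
a\not\supseteq e\quad\Longleftrightarrow\quad \tau a\cap\N\subsetneq e .
\end{equation}
Let $\G^{\not\supseteq e}_t$ be generated by the entries $X^a$ with $a\not\supseteq e$, up to time $t$. Define $\G^{\subsetneq e}_t$ in the same way from the entries with $a\cap\N\subsetneq e$.

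\begin{lemma}\label{lem:ci}
\begin{itemize}
\item[(a)] For infinite $V\subseteq\Z$, the filtration $\F(V)$ is immersed in $\F$.
\item[(b)] For finite $e\ne\emptyset$, $t\le\infty$ and $\xi\in L^2(\G^e_\infty)$, we have $\E[\xi\mid\G^{\not\supseteq e}_t]=\E[\xi\mid\G^{\subsetneq e}_t]$.
\item[(c)] For the same $\xi$ and $i\in e$, we have $\E[\xi\mid\G_\infty(\Z\setminus\{i\})]=\E[\xi\mid\G^{e\setminus\{i\}}_\infty]$.
\end{itemize}
\end{lemma}

\begin{proof}
By density it suffices to treat variables $\xi$ that involve finitely many vertices. For (a), let $\xi\in L^2(\G_\infty(V))$, and choose a bijection $\tau:\Z\to V$ fixing its vertices. Lemma~\ref{lem:contract}, with $H=L^2(\G_t)$, shows that $\E[\xi\mid\G_t]$ is $\G_t(V)$-measurable. Take right limits in $t$.

For (b) and (c), use an $e$-contraction that fixes the vertices of $\xi$, and let $H$ be the $L^2$ space of the $\sigma$-field on the left.
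\end{proof}

\subsection{The box inequality}
Fix a finite $e\ne\emptyset$, and distinct vertices $i'\in\N\setminus e$, one for each $i\in e$. For $D\subseteq e$, a superscript $(D)$ denotes the image under the permutation that exchanges $i$ and $i'$ for every $i\in D$.

\begin{lemma}\label{lem:box}
Let $\eta$ be bounded and $\G^e_\infty$-measurable, and suppose that $\E\prod_{D\subseteq e}\eta^{(D)}=0$. Then $\E[\eta\mid\G^{\subsetneq e}_\infty]=0$. If $|e|>r$, then $\eta=0$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set that contains neither $i$ nor $i'$. Let $\theta$ be bounded and $\G^{S\cup\{i\}}_\infty$-measurable, and put $\bar\theta=\E[\theta\mid\G^S_\infty]$. Let $\theta'$ be the image of $\theta$ under the exchange of $i$ and $i'$, which fixes $\bar\theta$. Lemma~\ref{lem:ci}(c) gives $\E\theta\theta'=\E\bar\theta\theta'=\E\bar\theta^2$. Hence
\begin{equation}\label{eq:cs}
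|\E\zeta\theta|^2\le\E\theta\theta'\qquad\text{for $\G^S_\infty$-measurable $\zeta$ with }|\zeta|\le1 .
\end{equation}

Now let $\zeta_i$ be $\G^{e\setminus\{i\}}_\infty$-measurable with $|\zeta_i|\le1$. Start from $\E[\eta\prod_i\zeta_i]$, and apply \eqref{eq:cs} for each $i\in e$ in turn. The step for $i$ removes all copies of $\zeta_i$ and doubles the other factors. We obtain
\[
\Bigl|\E\Bigl[\eta\prod_{i\in e}\zeta_i\Bigr]\Bigr|^{2^{|e|}}\le\E\prod_{D\subseteq e}\eta^{(D)}=0 .
\]
The products $\prod_i\zeta_i$ are total in $L^2(\G^{\subsetneq e}_\infty)$, which proves the first claim. If $|e|>r$, no index $a$ contains $e$, so $\G^{\subsetneq e}_\infty=\G^e_\infty$.
\end{proof}

\section{Latent arrays}\label{sec:latent}

The latent process of $e$ records the relations of $e$ with the auxiliary vertices:
\begin{equation}\label{eq:Z}
Z^e:=(X^{e\cup a},\ a\subset\A,\ |e\cup a|\le r).
\end{equation}
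We enumerate its countably many real coordinates by a rule that depends only on $|e|$.

\begin{proof}[Proof of Theorem~\ref{thm:latent}]
The array $\bZ$ is exchangeable, and $Z^{[S]}$ is the extended family restricted to $S\cup\A$. Its filtration is thus $\F^S$, and Lemma~\ref{lem:ci}(a) shows that $\bZ$ is a latent array. Since $S\cup\A$ is infinite, $Z^{[S]}$ is a relabeled copy of $\bX$. This gives (i).

The conditional independence in (ii) is Lemma~\ref{lem:ci}(b) with $t=\infty$. For the last claim, let $\xi$ be bounded and $\G^e_t$-measurable, and put $\eta=\xi-\E[\xi\mid\G^{\subsetneq e}_t]$. By Lemma~\ref{lem:ci}(b), $\E[\eta\mid\G^{\not\supseteq e}_t]=0$. Every $\eta^{(D)}$ with $D\ne\emptyset$ is $\G^{\not\supseteq e}_t$-measurable, so $\E\prod_D\eta^{(D)}=0$. Lemma~\ref{lem:box} now gives $\E[\xi\mid\G^{\subsetneq e}_\infty]=\E[\xi\mid\G^{\subsetneq e}_t]$.
\end{proof}

For Theorem~\ref{thm:general} we add coordinates. Label $\bX$ before extending it to $\Z$. For every finite $a\subset\Z$, let $X|_a$ be the family of paths $(X^{a'},a'\subseteq a)$, with the vertices of $a$ listed in the order of their labels. For each value of $|a|$, fix bounded Borel functions $\phi_1,\phi_2,\ldots$ that are total in $L^2$ of the law of $X|_a$. Append to $X^a$ the c\`adl\`ag martingales
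\[
\Lambda^a_{m,t}:=\E[\phi_m(X|_a)\mid\F_t],\qquad m\ge1 .
\]
If $|a|>r$, these are the only coordinates of $X^a$. Define $Z^e$ for every finite $e\subset\N$ by \eqref{eq:Z}, with $a$ now any finite subset of $\A$. We call $(Z^e,e\in\cE)$ the \emph{enlarged array}.

By Lemma~\ref{lem:ci}(a), $\Lambda^a_m$ is adapted to $\F(V)$ for every infinite $V\supseteq a$. So the filtrations $\F^S$ are unchanged, and the enlarged array is a latent array. For the same reason, $\Theta\Lambda^a_m=\Lambda^{\tau a}_m$, so the relation $\Theta X^a=X^{\tau a}$ still holds. Finally,
\begin{equation}\label{eq:total}
\text{the martingales }\mathbf 1_B\Lambda^a_m,\ a\subset S\cup\A,\text{ are total in }L^2(\F^S_\infty),
\end{equation}
where $B\in\F^S_0$ ranges over the events that specify the order of the labels on $a$.

\section{The jumps}\label{sec:jumps}

In this section $\bZ$ is either the array \eqref{eq:Z} or the enlarged array. A \emph{basic time} of $X^a$ is the $k$th time at which a given real coordinate of $X^a$ makes a jump of modulus in $(2^j,2^{j+1}]$, for some $k\ge1$ and $j\in\Z$. There are countably many basic times, and they exhaust the jumps. A basic time of $X^a$ is fixed by $\Theta$ whenever $\tau$ fixes $a$.

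\begin{lemma}\label{lem:root}
Almost surely, every jump time $t$ of $\bZ$ has a \emph{root} $I\in\cE$. This means that $\Delta Z^I_t\ne0$, and that $\Delta Z^e_t=0$ unless $e\supseteq I$.
\end{lemma}

\begin{proof}
It suffices to show that $\{e:\Delta Z^e_t\ne0\}$ is closed under intersections. Let $T$ be a basic time of $X^a$, and let $b$ be another index. Put $e=a\cap\N$, $e'=b\cap\N$ and $d_0=e'\setminus e$. We may assume $d_0\ne\emptyset$. Choose disjoint sets $d_1,d_2,\ldots$ in $\A\setminus(a\cup b)$, each of size $|d_0|$. The events
\[
B_m=\{T<\infty,\ \Delta X^{(b\setminus d_0)\cup d_m}_T\ne0\},\qquad m\ge0,
\]
are exchangeable. The events $B_m\setminus\bigcup_{l\ne m}B_l$ are disjoint and equally likely, so they are null. Hence, almost surely on $B_0$, some $B_m$ with $m\ge1$ occurs. Then $Z^{e\cap e'}$ jumps at $T$.
\end{proof}

A time has root $I$ exactly when $Z^I$ jumps and no $Z^J$ with $J\subsetneq I$ does. So the atoms $(t,\Delta Z^I_t)$ at these times form an $\F^I$-adapted point process. Let $\lambda^I$ be its $\F^I$-compensator. By immersion, $\lambda^I$ is also its $\F$-compensator.

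Define a measure on $\Omega\times(0,\infty)$ by
\[
Q_I[G]=\E\sum_{t\text{ has root }I}G(\omega,t),
\]
and write $\Delta^e(\omega,t)=\Delta Z^e_t$. The graphs of the basic times of the entries of $Z^I$ carry $Q_I$. Each graph has mass at most one and is determined by $(Y^I,\Delta^I)$. Conditional laws under $Q_I$ are therefore well defined whenever the conditioning includes $(Y^I,\Delta^I)$.

\begin{lemma}\label{lem:kernel}
Let $e\in\cE$ with $e\supsetneq I$. Under $Q_I$, the conditional law of $\Delta^e$, given all the $Y^J$ and all the $\Delta^J$ with $J\not\supseteq e$, has the form
\[
K_{I,e}\bigl(Y^{[e]},(\Delta^J)_{I\subseteq J\subsetneq e}\bigr).
\]
\end{lemma}

\begin{proof}
Let $T$ be a basic time of an entry of $Z^I$. Variables evaluated at $T$ take a fixed default value when $T=\infty$. Let $\mathcal A$ be generated by all the $Y^J_T$ and the $\Delta Z^J_T$ with $J\not\supseteq e$. Let $\mathcal A'$ be generated by $Y^{[e]}_T$ and the $\Delta Z^J_T$ with $J\subsetneq e$.

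Let $\xi$ be a bounded function of finitely many coordinates of $\Delta Z^e_T$. Choose an $e$-contraction that fixes the vertices used by $T$ and by these coordinates. Then $\Theta T=T$ and $\Theta\xi=\xi$. By \eqref{eq:contract},
\[
\Theta L^2(\mathcal A)\subseteq L^2(\mathcal A')\subseteq L^2(\mathcal A).
\]
Lemma~\ref{lem:contract} gives $\E[\xi\mid\mathcal A]=\E[\xi\mid\mathcal A']$.

The event that $T$ is finite and has root $I$ belongs to $\mathcal A'$. So the same identity holds for $Q_I$ restricted to the graph of $T$. These graphs are determined by $(Y^I,\Delta^I)$ and carry $Q_I$, so the identity holds for $Q_I$. Finally, $\Delta^J=0$ almost everywhere when $J\not\supseteq I$.
\end{proof}

The kernels can be chosen symmetric. For each pair of sizes, fix one pair $I\subsetneq e$. By exchangeability, $K_{I,e}$ is almost everywhere invariant under the finite group of permutations of $e$ that preserve $I$. Give it a constant value on the invariant null set where this fails, and transport it to the other pairs by relabeling. The same procedure applies to every coefficient defined below.

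\begin{prop}\label{prop:comp}
There is a symmetric family $\gamma$ such that the compensator of the jump measure of $\bZ$ is the sum, over $I\in\cE$, of the images of $\lambda^I(dt,dz)\prod_{J\supsetneq I}du_J$ under the map \eqref{eq:jump}.
\end{prop}

\begin{proof}
Put $\gamma_{I,I}=z$, and define recursively
\begin{equation}\label{eq:gamma}
\gamma_{I,e}=q\Bigl(K_{I,e}\bigl(Y^{[e]},(\gamma_{I,J})_{I\subseteq J\subsetneq e}\bigr),u_e\Bigr).
\end{equation}
List the sets $e\supseteq I$ in increasing order of $\sum_{i\in e}2^i$. Each $e$ comes after its subsets and before its supersets. Apply Lemma~\ref{lem:kernel} along this list. It shows that, under $Q_I$ and given $\Delta^I$ and all the $Y^J$, the array $(\Delta^e)$ has the law of \eqref{eq:jump} with $z=\Delta^I$ and independent uniform $u_J$.

Write $\Gamma_I(t,z,u)$ for the array \eqref{eq:jump}. For nonnegative predictable $G$, we obtain
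\[
Q_I\bigl[G(t,\Delta\bZ_t)\bigr]=Q_I\Bigl[\int G\bigl(t,\Gamma_I(t,\Delta^I,u)\bigr)\,du\Bigr]=\E\iint G\bigl(t,\Gamma_I(t,z,u)\bigr)\,du\,\lambda^I(dt,dz).
\]
Sum over $I$, using Lemma~\ref{lem:root}.
\end{proof}

\section{Martingale representation}\label{sec:mart}

We now use the enlarged array, together with the processes $Z^e$ for $|e|>r$. By \eqref{eq:total}, noises indexed by \emph{all} finite sets would represent every martingale. We must show that the sets with more than $r$ elements contribute nothing.

\subsection{Continuous martingales}

\begin{prop}\label{prop:cont}
There are pairwise strongly orthogonal, continuous, square-integrable $\F^I$-martingales $M^I_m$, $I\in\cE$, $m\ge1$, with the following property. For $S\subseteq\N$, every continuous square-integrable $\F^S$-martingale null at $0$ is a sum of integrals of $\F^S$-predictable processes against the $M^I_m$ with $I\subseteq S$.
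\end{prop}

\begin{proof}
The \emph{generators} of a finite set $J\subset\N$ are the continuous martingale parts of the $\Lambda^a_m$ with $a\cap\N=J$. By immersion, $\Theta$ commutes with taking continuous martingale parts.

For finite $I$, let $\mathcal C_I$ be the stable subspace spanned by the generators of all $J\not\supseteq I$. Let $\mathcal C'_I$ consist of the $\F^I$-martingales in the stable subspace spanned by the generators of all $J\subsetneq I$. For every $I$-contraction, \eqref{eq:contract} gives $\Theta\mathcal C_I\subseteq\mathcal C_I'\subseteq\mathcal C_I$. By Lemma~\ref{lem:contract}, each generator $L$ of $I$ has $P_{\mathcal C_I}L\in\mathcal C'_I$.

The residuals $L-P_{\mathcal C_I}L$ are thus $\F^I$-martingales that are strongly orthogonal to $\mathcal C_I$. Orthogonalize them successively by Kunita--Watanabe projection, in their fixed order, and call the results $M^I_1,M^I_2,\ldots.$ This construction commutes with permutations of $\N$.

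If $I\ne J$, we may assume $J\not\supseteq I$. Then no subset of $J$ contains $I$, so $M^J_l\in\mathcal C_I$, and $M^J_l$ is strongly orthogonal to $M^I_m$. By induction on $|J|$, the generators of $J$ lie in the stable subspace spanned by the $M^I_m$ with $I\subseteq J$. By \eqref{eq:total}, every continuous square-integrable $\F^S$-martingale $L$ null at $0$ lies in the stable subspace spanned by the $M^I_m$ with $I\subseteq S$. Its integrands $d\langle L,M^I_m\rangle/d\langle M^I_m\rangle$ are $\F^S$-predictable.

It remains to show that $M^I_m=0$ when $|I|>r$. Let $M$ be this martingale stopped when its modulus reaches a given level. The copies $M^{(D)}$, $D\subseteq I$, belong to the distinct sets $I^{(D)}$. They are therefore bounded, continuous and pairwise strongly orthogonal. By It\^o's formula, their product is a martingale null at $0$. Lemma~\ref{lem:box} gives $M_\infty=0$.
\end{proof}

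\subsection{Jumps of martingales}
Let $\mathcal D$ be a family of finite sets. A martingale $L$ is \emph{carried by $\mathcal D$} if
\[
\Delta L_t=G\bigl(t,(\Delta Z^J_t)_{J\in\mathcal D}\bigr),\qquad t>0,
\]
for a predictable function $G$ with $G(t,0)=0$. This property is preserved by stopping and by multiplication by bounded $\F_0$-measurable variables. It is preserved by limits in $\mathcal H^1$, because a subsequence converges uniformly almost surely. If $L$ and $L'$ are carried by $\mathcal D$ and $LL'$ is a martingale, then $LL'$ is also carried by $\mathcal D$.

By \eqref{eq:total}, every square-integrable $\F^S$-martingale is carried by the finite subsets of $S$, with an $\F^S$-predictable $G$.

\begin{prop}\label{prop:disc}
For $S\subseteq\N$, every square-integrable $\F^S$-martingale is carried by $\{J\in\cE:J\subseteq S\}$, with an $\F^S$-predictable $G$.
\end{prop}

\begin{proof}
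Fix a finite $e$ with $|e|>r$. Let $\mathcal S'$ be the space of $\mathcal H^1$-martingales of $\F^e$ that are carried by the proper subsets of $e$, with an $\F^e$-predictable $G$. We show that $\mathcal S'$ contains every $\mathcal H^1$-martingale of $\F^e$. All coordinates of $Z^e$ are such martingales, so the proposition then follows by induction on $|e|$.

Suppose not. The space $\mathcal S'$ is closed, so the duality of $\mathcal H^1$ and BMO provides a nonzero BMO martingale $M$ of $\F^e$ that is orthogonal to it. We have $M_0=0$, since $\mathcal S'$ contains the constant processes. The jumps of $M$ are bounded and $\mathcal S'$ is stable under stopping. After stopping $M$, we may therefore assume that it is bounded.

Let $\mathcal S_e$ be the stable space of square-integrable $\F$-martingales carried by $\{J:J\not\supseteq e\}$. For every $e$-contraction, $\Theta\mathcal S_e\subseteq\mathcal S'\cap L^2\subseteq\mathcal S_e$. By Lemma~\ref{lem:contract} and density, $P_{\mathcal S_e}$ maps $L^2(\F^e_\infty)$ into $\mathcal S'$. So $P_{\mathcal S_e}M$ is orthogonal to $M$, and hence vanishes. Thus $M$ is strongly orthogonal to $\mathcal S_e$.

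For $D\subseteq e$, the copy $M^{(D)}$ is strongly orthogonal to $\mathcal S_{e^{(D)}}$. Every other copy $M^{(D')}$ belongs to $\mathcal S_{e^{(D)}}$, because it is carried by the subsets of $e^{(D')}$, and none of these contains $e^{(D)}$.

Multiply the copies one at a time. Suppose that the product so far is a martingale, and let $M^{(D)}$ be the next factor. Then the product so far belongs to $\mathcal S_{e^{(D)}}$, so the next product is again a martingale. It follows that $\E\prod_DM^{(D)}_\infty=0$. Lemma~\ref{lem:box} gives $M=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take the enlarged array and the martingales of Proposition~\ref{prop:cont}. Proposition~\ref{prop:comp} and Lemma~\ref{lem:mark} give the $N^I$; the mark space in the lemma is the disjoint union over $I$. This proves (i) and (ii).

For (iii), write $L=L_0+L^c+L^d$. Proposition~\ref{prop:cont} represents $L^c$. Let $G$ be the function given by Proposition~\ref{prop:disc}, and put $G^I=G(t,\Gamma_I)$. It depends only on the stated marks, and it vanishes unless $I\subseteq S$. Moreover,
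\[
\sum_I\E\int(G^I)^2\,dN^I=\E\sum_t(\Delta L_t)^2<\infty .
\]
So $\sum_I\int G^I\,d\tilde N^I$ converges in $L^2$ to a purely discontinuous martingale. Its jumps are $\Delta L$ minus the predictable projection of $\Delta L$, and this projection is zero. Hence the sum equals $L^d$.

Finally, a semimartingale coordinate $x$ of $X^e$ is an $\F^e$-semimartingale by Stricker's theorem. Write its canonical representation \cite[II.2.34]{JS}. Apply Proposition~\ref{prop:cont} to its localized continuous martingale part, and split its jumps according to their roots. This gives \eqref{eq:LIgen}.
\end{proof}

\section{It\^o arrays}\label{sec:ito}

Let $\bX$ be an exchangeable It\^o array, and let $\bZ$ be given by \eqref{eq:Z}. The joint characteristics of its coordinates are absolutely continuous. For the brackets this follows from the Kunita--Watanabe inequality. For the jumps it holds because every jump moves some coordinate.

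Thus $Z^{[S]}$ has \emph{local characteristics}: a drift $b$, a nonnegative definite covariance density $c$, and a L\'evy kernel $F^S$. They are defined almost everywhere for the probability measure $\mathbf P=\Pp\otimes e^{-t}dt$.

\begin{lemma}\label{lem:state}
The local characteristics of $Z^{[S]}$ are Borel functions of $Y^{[S]}_t$. If $\bX$ is Markov, they are Borel functions of $(t,Z^{[S]}_{t-})$.
\end{lemma}

\begin{proof}
They are $\F^S$-predictable by immersion, which gives the first claim.

Suppose that $\bX$ is Markov. The characteristics are determined by countably many absolutely continuous real processes; let $A$ be one of them. Fix $t$. By the Markov property, the filtration of $(Z^{[S]}_s,s\ge t)$ is immersed in $(\F^S_s,s\ge t)$. This process is a semimartingale in both filtrations, so its characteristics agree in both. Hence $A_s-A_t$ is a function of the path after time $t$.

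For almost every $t$, the process $A$ is almost surely differentiable at $t$. Its derivative is then measurable with respect to both the past and the future of $Z^{[S]}$. These are conditionally independent given $Z^{[S]}_t$, so the derivative is a function of $Z^{[S]}_t$. For almost every $t$ we have $Z^{[S]}_t=Z^{[S]}_{t-}$ almost surely. Conditioning on $(t,Z^{[S]}_{t-})$ under $\mathbf P$ gives a jointly Borel version.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LI}]
In the Markov case, read $(t,Z^e_{t-})$ for $Y^e_t$. Lemma~\ref{lem:state} gives the drift $b_e$.

\emph{The Gaussian part.} For each $(\omega,t)$, realize $c$ as the Gram matrix of vectors in a Hilbert space, one for each real coordinate of $\bZ$. Fix a coordinate of $Z^e$, with vector $\zeta$. Let $\delta$ be the distance from $\zeta$ to the span of the vectors of all $J\not\supseteq e$. Let $\delta'\ge\delta$ be its distance to the span of the vectors of all $J\subsetneq e$. Both are Borel functions of $c$.

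Take an $e$-contraction that fixes the vertices of our coordinate. Brackets commute with $\Theta$, so \eqref{eq:contract} gives $\Theta\delta=\delta'$. Thus $\delta$ and $\delta'$ have the same law under $\mathbf P$, and $\delta=\delta'$ almost everywhere. The projections of $\zeta$ onto the two closed spans are therefore equal.

Subtract these projections from the vectors of $e$, and apply the Gram--Schmidt procedure to the residuals. We get vectors $\varepsilon^e_m$ of norm $0$ or $1$. They lie in the closed span of the vectors of the subsets of $e$, and are orthogonal to the vectors of all $J\not\supseteq e$. As in Proposition~\ref{prop:cont}, all the $\varepsilon^I_m$ are orthogonal, and
\[
\zeta=\sum_{I\subseteq e}\sum_m\langle\zeta,\varepsilon^I_m\rangle\,\varepsilon^I_m .
\]
Let $\sigma_{I,e}$ be the matrix with entries $\langle\zeta,\varepsilon^I_m\rangle$, where $\zeta$ ranges over the vectors of $e$. It is a Borel function of the covariance density of $Z^{[e]}$, and hence of $Y^{[e]}$. The covariance density of $Z^e$ with $Z^{e'}$ is $\sum_{I\subseteq e\cap e'}\sigma_{I,e}\sigma_{I,e'}^\top$. Lemma~\ref{lem:BM} provides the $W^I$.

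\emph{The jumps.} The joint law of $(Y^{[e]},\Delta^{[e]})$ under $Q_I$ is obtained from $\Pp\otimes dt$ by drawing the jump from $F^e$, restricted to the jumps with root $I$. The same is true given the whole past of $Z^{[e]}$. So $K_{I,e}$ is a disintegration of this restriction of $F^e$ over the coordinates $J\subsetneq e$. By Lemma~\ref{lem:state}, it depends on the past only through $Y^{[e]}$, also in the Markov case. The same holds for \eqref{eq:gamma}.

Likewise, $\lambda^I=dt\,F_I(Y^{[I]}_t,dz)$ for a kernel $F_I$. Partition $\R^\N\setminus\{0\}$ into countably many Borel sets, on each of which some coordinate is bounded away from $0$. The kernel is finite on each set. Represent these finite measures by $q$ on consecutive intervals of $\R_+$. This expresses $F_I$ as the image of Lebesgue measure, away from $0$, under a Borel map $g_I(Y^{[I]},u_I)$.

Substitute $z=g_I$ in \eqref{eq:gamma}, and put $\gamma_{I,e}=0$ where $g_I=0$. Proposition~\ref{prop:comp} and Lemma~\ref{lem:mark} provide the Poisson measures $N^I$. The canonical representation of each coordinate is now \eqref{eq:LI}. Symmetric versions of the coefficients are chosen as in Section~\ref{sec:jumps}.
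\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Aldous's criterion gives tightness of each coordinate, and every limit point is exchangeable. Let $f\in C^2_b(\R)$. By It\^o's formula there is a constant $K_f$, independent of $n$, such that each coordinate $x$ satisfies
\[
\bigl|\E[(f(x_t)-f(x_s))G]\bigr|\le K_f(t-s)\E G .
\]
Here $G\ge0$ is any bounded continuous function of finitely many coordinates at times at most $s$.

The inequality passes to the limit for times outside a countable set, and then to all times by right continuity. In the limit, $f(x_t)+K_ft$ is a submartingale and $f(x_t)-K_ft$ is a supermartingale. So $f(x)$ is a martingale plus a Lipschitz process. Taking $f$ equal to the identity on larger and larger intervals shows that $x$ is a semimartingale \cite[Theorem II.6]{Pr}.

Let $(B,C,\nu)$ be its characteristics. The compensator of $e^{iux}$ is $\int e^{iux_-}dA(u)$, where
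\[
A(u)=iuB-\tfrac12u^2C+\int(e^{iuz}-1-iuh(z))\,d\nu .
\]
Hence $A(u)$ is absolutely continuous. Its real part, for $u=1$ and $u=\sqrt2$, shows that $C$ and $\nu$ are absolutely continuous. Its imaginary part then shows the same for $B$.
\end{proof}

\section{Particle systems}\label{sec:particles}

\subsection{The McKean--Vlasov representation}

\begin{proof}[Proof of Theorem~\ref{thm:MV}]
\emph{Existence.} Here $Z^{\{i\}}=X^i$ and $Y^\emptyset=(Y^j,j\in\A)$. Give $\mu_t$ a default value where its defining limit fails to exist; it is then predictable. Under $\mathbf P$, the sequence $(Y^j,j\in\Z)$ is exchangeable. By de Finetti's theorem, its terms are independent with law $\mu$, given $\mu$.

Let $\chi_n$ be the local characteristics of $(X^1,\ldots,X^n)$. They are invariant under finite permutations of $\A$. By the Hewitt--Savage law, applied conditionally, $\chi_n$ is a function of $(\mu,Y^1,\ldots,Y^n)$. Theorem~\ref{thm:LI} also computes them from its coefficients, as a function $\Psi_n(Y^\emptyset,Y^1,\ldots,Y^n)$.

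Let $(U_j,j\in\A)$ be new independent uniform variables. Replacing $Y^\emptyset$ by $(q(\mu,U_j))_{j\in\A}$ does not change its joint law with $(\mu,Y^1,Y^2,\ldots)$. By Fubini's theorem, there is a fixed sequence $(w_j)$ such that
\[
\Psi_n\bigl((q(\mu,w_j))_{j\in\A},Y^1,\ldots,Y^n\bigr)=\chi_n\qquad\mathbf P\text{-almost everywhere, for all }n .
\]
Substitute $(q(\mu,w_j))_j$ for $Y^\emptyset$ in the coefficients of the particles. The new coefficients depend on the state only through $(Y^i,\mu)$, and they give the characteristics of $\bX$. Lemmas~\ref{lem:BM} and~\ref{lem:mark}, applied to $\bX$ in its own filtration, yield \eqref{eq:MV}.

\emph{Uniqueness.} Take any representation \eqref{eq:MV}, and fix a typical $\mu$. The drift of $X^1$ is $b(Y^1)$. The covariance density of $X^1$ with $X^2$ is $C(Y^1,Y^2)$, and that of $X^1$ with itself is $a(Y^1)+C(Y^1,Y^1)$.

The diagonal of $C$ is determined by its $\mu\otimes\mu$-almost everywhere values. To see this, compare two choices of $\sigma^0$, and let $g$ range over bounded functions supported on sets where both are bounded. For almost every $y$, the rows of $\sigma^0(y)$ lie in the closed span of the rows of the matrices $\int g\sigma^0\,d\mu$, because $\ell^2$ is separable. The inner products of the latter rows with each other, and with those of $\sigma^0(y)$, are integrals of $C$. They determine $C(y,y)$. Thus $a$ is unique.

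Given $\mu$ and $u$, the pairs $(Y^i,v_i)$ are independent and identically distributed. So an atom of $N^\emptyset$ almost surely moves either infinitely many particles or none. Hence $\kappa(Y^1,\cdot)$ is the L\'evy kernel of the jumps that move $X^1$ alone. The L\'evy kernel of the jumps that move infinitely many particles is $\int\prod_i\Pi(Y^i,dz^i)\,\Sigma(d\Pi)$. Combine this kernel with the law $\mu^{\otimes\N}$ of $(Y^i)$, and take the image under the empirical distribution of the pairs $(Y^i,z^i)$. By the law of large numbers, the result is the image of $\Sigma$ under $\Pi\mapsto\mu(dy)\Pi(y,dz)$. This determines $\Sigma$.
\end{proof}

\subsection{The empirical distribution}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Apply It\^o's formula to $f(X^i)$, compensate all jumps, and average over $i\le n$. The integrals against $W^i$ and $\tilde N^i$ are orthogonal for different $i$ and have bounded second moments. Their average tends to $0$ in $L^2$.

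In the other three integrals, the integrands are averages of terms that are independent and identically distributed given $\mu_s$, or given $(\mu_s,u)$ for the jumps. Their conditional means are the integrands in the statement. By hypothesis their second moments are bounded, after integration over $u$ in the jump term. The It\^o isometries and the Cauchy--Schwarz inequality show that each error has second moment $O(1/n)$.
\end{proof}

\subsection{No strong representation}

\begin{proof}[Proof of Theorem~\ref{thm:nostrong}]
Let $R$ be a reflected Brownian motion started at $0$, and let $W$ be its martingale part. Obtain $X^i$ by giving the excursions of $R$ independent fair signs, independently for different $i$. Each $X^i$ is a Brownian motion. By Tanaka's formula,
\[
W=\int\operatorname{sgn}(X^i)\,dX^i,\qquad X^i=\int\operatorname{sgn}(X^i)\,dW .
\]
Given the past of $R$, the signs already used are independent of its future. So $W$, and hence each $X^i$, is a martingale in the joint filtration. The process $U=\operatorname{sgn}(X^1)\operatorname{sgn}(X^2)R$ is also obtained from $R$ by fair signs, so $U=\int\operatorname{sgn}(U)\,dW$.

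Suppose that a version as in the statement exists. Then $R=|\Phi(\omega_0,\omega_1)|=|\Phi(\omega_0,\omega_2)|$ is a function of $\omega_0$ alone, and so is $W$. Also, $W=\int\operatorname{sgn}(X^1)\,dX^1$ is a martingale of the product filtration. By independence, it remains a martingale when $\omega_1,\omega_2,\ldots$ are revealed at time $0$. The same then holds for $U$, so $\E[U_1\mid\omega_1,\omega_2]=0$.

Let $v(\omega_1)\in L^2(\Omega_0)$ be the function $\operatorname{sgn}(X^1_1)\sqrt{R_1}$. The last identity says that $\langle v(\omega_1),v(\omega_2)\rangle=0$ almost surely. On the other hand, $\|v\|^2=\E R_1>0$. Since $\Phi$ is measurable for countably generated $\sigma$-fields, $v$ takes values in a separable space. Two independent copies of $v$ are therefore arbitrarily close with positive probability. This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

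\subsection{What the characteristics determine}
The coefficients in \eqref{eq:LI} and \eqref{eq:MV} are only Borel, and they may depend on the initial law. They need not determine the law of the process. For example, the system $dX^i=\operatorname{sgn}(X^i)\,dW$ is solved both by the sequence of Theorem~\ref{thm:nostrong} and by identical copies of one Brownian motion. Our theorems give the form of the dynamics; well-posedness remains a question about particular coefficients.

\subsection{Relation to the Feller theory}
On a fixed combinatorial space, the results of \cite{C14,C17,CT} describe a Feller process from every initial state, with no latent variables. In that respect they are more explicit than Theorem~\ref{thm:LI}. Our results show that the division of the noise by sets of vertices does not come from the Feller property, or from finiteness or amalgamation of the state space. It follows from exchangeability alone.

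\end{document}
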